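\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\lbdim}{\underline{dim}_B}

\title{Spheres of higher codimension and their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how small a set in $\R^n$ can be if it contains a $k$-dimensional sphere, of arbitrary radius and orientation, centered at every point of the unit cube. We show that its Hausdorff, packing and box dimensions are at least $(n+k)/2$, and that a smooth manifold attains this value whenever $n$ and $k$ satisfy a Hurwitz--Radon condition. For circles the condition is $n\equiv3\pmod 4$. For fixed $k$ and arbitrary $n$ the minimal dimension is therefore $n/2+O(1)$. The bound for Hausdorff dimension uses the Nikodym maximal inequality, a consequence of the recently announced local smoothing theorem. Without that input we obtain the packing and box dimension results, and the minimal Hausdorff dimension for spheres of codimension two or three and for circles in $\R^7$.
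\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

A subset of $\R^n$ that contains an $(n-1)$-sphere centered at each point of a cube has positive Lebesgue measure. This was proved by Stein \cite{St} for $n\ge3$, and by Bourgain \cite{Bo86} and Marstrand \cite{Mar} for $n=2$. Smaller sets of centers were treated by Wolff \cite{Wo} and Mitsis \cite{Mi}. Flat objects behave very differently. Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK} found a set of Hausdorff dimension $k$ containing the $k$-skeleton of a scaled and rotated cube around each point of $\R^n$. A survey of such results is given in \cite{Ke17}.

This paper deals with spheres of lower dimension. A \emph{$k$-sphere} is a round sphere of positive radius in some $(k+1)$-dimensional affine subspace of $\R^n$. The problem of finding the minimal Hausdorff dimension of a set containing such spheres with prescribed centers is mentioned as a direction for research by Bell, Fleissner-Kates and Keleti \cite[Section 1.1]{BFK}.

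Positive measure can no longer be expected. Indeed, if $|p|<1$, then a hyperplane through $p$ orthogonal to $p$ cuts $S^{n-1}$ in a sphere centered at $p$. Hence dimension $n-1$ suffices for all $k\le n-2$. (Over finite fields, too, circles in three-space behave differently from spheres \cite{MWW}.) We show that for fixed $k$ about half of the dimensions can be saved, and no more. For every $k$ we find the exact answer for infinitely many $n$. As far as we know, even the asymptotic behavior was unknown for circles.

\subsection{Statement of main results}

We assume that $1\le k\le n-2$. By the Hurwitz--Radon theorem (see \cite{Sh}), real $r\times r$ matrices $A_0,\dots,A_k$ satisfying
\begin{equation}\label{e:HR}
A_i^TA_i=I,\qquad A_i^TA_j+A_j^TA_i=0\quad(i\ne j)
\end{equation}
exist exactly when $r$ is a multiple of $r_k$, where
\[
(r_1,\dots,r_8)=(2,4,4,8,8,8,8,16),\qquad r_{k+8}=16r_k.
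\]
We call $(n,k)$ \emph{admissible} if $n-k-2$ is a non-negative multiple of $2r_k$. For $k=1,2,3$ this means $n\equiv3\pmod4$, $n\equiv4\pmod 8$ and $n\equiv5\pmod8$, respectively.

We write $\hdim$, $\pdim$, $\lbdim$ and $\ubdim$ for Hausdorff, packing, lower box and upper box dimension. The last two are applied to bounded sets only. For admissible pairs all four give the same answer.

\begin{theorem}\label{t:main}
Let $\dim$ be any of these four dimensions. If $B\subset\R^n$ contains a $k$-sphere centered at every point of $[0,1]^n$, then
\[
\dim B\ge\frac{n+k}2.
\]
If $(n,k)$ is admissible, then equality holds for some compact $B$. Moreover, in this case there is a closed subset of $\R^n$ which is a smooth submanifold of dimension $(n+k)/2$ and contains a $k$-sphere centered at every point of $\R^n$.
\end{theorem}

For example, there is a four-dimensional manifold in $\R^7$ containing a circle around every point. For other values of $n$ the lower bound is correct up to a bounded error.

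\begin{theorem}\label{t:alln}
There is a compact set $B\subset\R^n$ containing a $k$-sphere centered at every point of $[0,1]^n$ with $\ubdim B<\frac{n+k}2+r_k$. If $k=1$, we can achieve $\ubdim B\le\frac n2+1$ for even $n$, and $\ubdim B\le\frac{n+3}2$ for $n\equiv1\pmod4$.
\end{theorem}

The lower bound extends to arbitrary sets of centers.

\begin{theorem}\label{t:centers}
Let $\dim$ be $\hdim$ or $\pdim$. If $B\subset\R^n$ contains a $k$-sphere centered at every point of a nonempty set $S$, then
\[
\dim B\ge\frac{\dim S+k}2.
\]
Conversely, if $s\le n$ and $(s,k)$ is admissible, then equality holds for some compact sets $S,B$ with $\dim S=s$.
\end{theorem}

The lower bounds for \emph{Hausdorff} dimension in Theorems \ref{t:main} and \ref{t:centers} use the Nikodym maximal inequality, stated below as Theorem \ref{t:nik}. It follows from Sogge's local smoothing conjecture, a proof of which in all dimensions was recently released by OpenAI \cite{OA}. We use that result as a black box, and nothing else in the paper depends on it. In particular the next theorem does not. It also shows that $(n+k)/2$ is not always the answer.

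\begin{theorem}\label{t:low}
If $B\subset\R^n$ contains a $k$-sphere centered at every point of $[0,1]^n$, then
\[
\hdim B\ge\Big\lceil\frac{n+2k+1}3\Big\rceil .
\]
This is sharp for $k\in\{n-2,n-3\}$, when it equals $n-1$, and for $(n,k)=(7,1)$, when it equals $4$.
\end{theorem}

The table lists our bounds on the minimal dimension when the centers fill $[0,1]^n$. They are valid for all four notions of dimension. In the last three rows we do not know the exact value.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Case & Lower bound & Upper bound\\
\hline
$(n,k)$ admissible & $(n+k)/2$ & $(n+k)/2$\\
$k=n-3$ & $n-1$ & $n-1$\\
\hline
$k=1$, $n\ge6$ even & $(n+1)/2$ & $(n+2)/2$\\
$k=1$, $n\equiv1\pmod 4$ & $(n+1)/2$ & $(n+3)/2$\\
general $(n,k)$ & $(n+k)/2$ & $(n+k)/2+r_k$\\
\hline
\end{tabular}
\end{center}

\subsection{Structure of the paper}

Section \ref{s:prelim} fixes notation and states the two inequalities that we quote. The lower bounds for Hausdorff dimension are in Section \ref{s:haus}, and those for packing and box dimension are in Section \ref{s:box}. The examples are built in Section \ref{s:constr}, which needs only linear algebra and may be read first. Section \ref{s:open} lists the cases that remain open.

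\section{Preliminaries}\label{s:prelim}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the scale $\de$. The number of cubes of the $\de$-grid that meet $E$ is denoted by $N(E,\de)$. Recall that $\pdim E$ is the infimum of $\sup_i\ubdim E_i$ over countable covers of $E$ by bounded sets $E_i$. For this and other standard facts see \cite{Mat}.

Let $\mathcal N_\de f(z)$ be the supremum of the averages of $|f|$ over the tubes of length $1$ and radius $\de$ that contain $z$.

\begin{theorem}[Nikodym maximal inequality]\label{t:nik}
For all $n\ge2$, $\eps>0$ and $0<\de<1$,
\[
\|\mathcal N_\de f\|_{L^n(\R^n)}\le C_{n,\eps}\,\de^{-\eps}\|f\|_{L^n(\R^n)}.
\]
\end{theorem}

By Tao \cite{Tao}, this is equivalent to the Kakeya maximal conjecture. The latter follows in every dimension from \cite{OA}; see \cite[Section 1.1]{BFK}.

We also need the multilinear Kakeya inequality of Guth and Bourgain--Guth \cite{Gu,BG}, in the form given in \cite[Theorem 1]{CV}. Here $e(\ell)$ is a unit vector parallel to the line $\ell$.

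\begin{theorem}\label{t:MK}
Let $2\le p\le n$ and $C>0$, and let $\nu$ be a finite, compactly supported measure on the lines of $\R^n$. Let $\nu_z$ be its restriction to the lines at distance less than $C$ from $z$, and put
\[
W(z)=\int|e(\ell_1)\wedge\dots\wedge e(\ell_p)|\,d\nu_z(\ell_1)\cdots d\nu_z(\ell_p).
\]
Then $\int_{\R^n}W^{1/(p-1)}\le C'\|\nu\|^{p/(p-1)}$, where $C'$ depends only on $n$ and $C$.
\end{theorem}

In \cite{CV} the measure is atomic. The general case follows by weak approximation and Fatou's lemma, since $W(z)$ is lower semicontinuous in $\nu$.

\section{Hausdorff dimension results}\label{s:haus}

\subsection{The lower bounds in Theorems \ref{t:main} and \ref{t:centers}}

As in Bourgain's bush argument \cite{Bo91}, we look at the spheres through one popular point. Their centers are distinct, and hence so are the antipodes of that point. However, an efficient cover of $B$ need not cover these antipodes at the scale at which we work. To get around this we apply an inversion, which turns circles through the point into lines, and then use Theorem \ref{t:nik}. The link between Kakeya estimates and extending parts of lines to whole lines is familiar from \cite{Ke16}.

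\begin{proof}[Proof of the bound $\hdim B\ge(\hdim S+k)/2$]
Since $\hdim B\ge k$, we may assume that $\hdim S>0$. Fix $0<s<\hdim S$ and $\alpha>\hdim B$. For $x\in S$ choose a $k$-sphere $\Sigma_x\subset B$ centered at $x$, and let $\sigma_x$ be its normalized surface measure. For some $L$, the set $S_0$ of those $x$ for which the radius lies in $[1/L,L]$ has positive Hausdorff content $\mathcal H^s_\infty(S_0)$.

Let $j_0$ be so large that $\sum_{j\ge j_0}j^{-2}<\min(1,\mathcal H^s_\infty(S_0))$. Cover $B$ by dyadic cubes of side at most $2^{-j_0}$, using at most $2^{j\alpha}$ cubes of side $2^{-j}$, and let $E_j$ be the union of the latter. Each $x$ satisfies $\sigma_x(E_j)\ge j^{-2}$ for some $j\ge j_0$. Hence there is a single $j\ge j_0$ for which the points $x\in S_0$ with this property form a set of content at least $j^{-2}$.

Write $\de=2^{-j}$ and $\lambda=j^{-2}$. That set contains $\gtrsim\lambda\de^{-s}$ points which are $\de$-separated. Each of the corresponding spheres meets $\gtrsim\lambda\de^{-k}$ cubes of $E_j$. Therefore one cube meets
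\begin{equation}\label{e:M}
M\gtrsim\lambda^2\de^{\alpha-s-k}
\end{equation}
of them. Put the origin in this cube, and translate each of these $M$ spheres by $O(\de)$ so that it passes through $0$. The new centers $x_1,\dots,x_M$ satisfy $1/L\le|x_l|\le L$, and any ball of radius $\de$ contains $O(1)$ of them. At least a proportion $\lambda$ of each translated sphere lies in the $O(\de)$-neighborhood $E$ of $E_j$.

By integration in polar coordinates, the $l$-th sphere has a great circle through $0$ and $2x_l$ that meets $E$ in length $\gtrsim\lambda$. If $c>0$ is small, the same is true with $E\cap A$ in place of $E$, where
\[
A=\{y:c\lambda\le|y|\le2L\}.
\]
The inversion $\iota(y)=y/|y|^2$ satisfies $|\iota(y)-\iota(y')|=|y-y'|/(|y||y'|)$. On $A$ it therefore multiplies distances by a factor which is $\gtrsim1$ and $\lesssim\lambda^{-2}$. So the $2\de$-neighborhood $U$ of $\iota(E\cap A)$ has volume
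\[
|U|\lesssim\lambda^{-2n}\de^{n-\alpha},
\]
while the balls of radius $\de$ around the points $z_l=\iota(2x_l)$ have bounded overlap.

The $l$-th great circle is mapped to a line through $z_l$, which meets $\iota(E\cap A)$ in length $\gtrsim\lambda$. Since $\iota(A)$ has diameter $O(1/\lambda)$, there is a tube $T_l$ of radius $\de$ and length $C/\lambda$ that contains $B(z_l,\de)$ and satisfies $|T_l\cap U|\gtrsim\lambda^2|T_l|$. Rescale the tubes to unit length and apply Theorem \ref{t:nik} to the indicator of the rescaled set $U$. This gives
\[
\lambda^{2n}M\de^n\lesssim(\lambda\de)^{-n\eps}|U|.
\]
Together with \eqref{e:M}, we obtain $\de^{\alpha-s-k}\lesssim\lambda^{-O(1)}\de^{-\alpha-n\eps}$. Letting $j_0\to\infty$ and then $\eps\to0$ yields $2\alpha\ge s+k$.
\end{proof}

\subsection{Unions of circles, and the proof of Theorem \ref{t:low}}

The circles in $\R^n$ form a manifold of dimension $3n-3$, parametrized by center, radius and plane. Theorem \ref{t:low} comes from the following estimate, in which the centers play no special role.

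\begin{prop}\label{p:circles}
Let $q\ge0$ be an integer and let $0<\beta<1$. If a Borel family of circles in $\R^n$ has Hausdorff dimension greater than $3q+\beta$, then its union has Hausdorff dimension at least $q+1+\beta$.
\end{prop}

In the plane, estimates of this kind go back to Wolff \cite{Wo}. The analog for lines is due to Zahl \cite{Za}, and Li \cite{Li} treats geodesics. Like them we use the multilinear Kakeya inequality, but we must also deal with circles that are tangent to each other. The proof is given in Section \ref{ss:circles}.

\begin{proof}[Proof of Theorem \ref{t:low}]
Enlarging $B$ without changing its dimension, we may assume that it is a $G_\de$ set. Then so is the family $\mathcal F$ of all circles contained in $B$. The great circles of a $k$-sphere form a manifold of dimension $2k-2$. So the members of $\mathcal F$ with any given center in $[0,1]^n$ have positive $\mathcal H^{2k-2}$ measure, and \cite[Theorem 7.7]{Mat} gives $\hdim\mathcal F\ge n+2k-2$. Apply Proposition \ref{p:circles} with $q=\lceil(n+2k-2)/3\rceil-1$ and let $\beta\to1$. This gives $\hdim B\ge q+2$, which is the claimed bound.

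A large $(n-1)$-sphere shows sharpness for $k\in\{n-2,n-3\}$. The example for $(7,1)$ is given in Section \ref{s:constr}.
\end{proof}

\subsection{Proof of Proposition \ref{p:circles}}\label{ss:circles}

Put $m=n-1$ and $\tau=3q+\beta$. Since $\tau<3n-3$, we have $q+2\le n$. By Frostman's lemma, some compact subfamily $\Gamma$ carries a probability measure $\mu$ with $\mu(B(\gamma,\rho))\lesssim\rho^\tau$. We may take $\Gamma$ inside an arbitrarily small neighborhood of one circle. After an affine change of coordinates, each $\gamma\in\Gamma$ then contains the graph of a function $J_\gamma\colon[0,1]\to\R^m$ that depends smoothly on $\gamma$.

A circle is a smooth function of its $2$-jet at any point. Thus $D=J_\gamma-J_{\gamma'}$ satisfies
\begin{equation}\label{e:jet}
\|D\|_{C^3}\lesssim\operatorname{dist}(\gamma,\gamma')\lesssim\max_{i=0,1,2}|D^{(i)}(t)|\qquad(0\le t\le1).
\end{equation}
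We use the maximum norm on $\R^m$, and we may assume that $\|D\|_{C^3}\le1$. For $a=(a_0,a_1,a_2)\in[0,2]^3$ and $C\ge1$ define
\[
CR_a(\gamma,t)=\big\{\gamma'\in\Gamma:|J_\gamma^{(i)}(t)-J_{\gamma'}^{(i)}(t)|\le C\de^{a_i}\text{ for }i=0,1,2\big\},
\]
and write $R_a$ when $C=1$. For $G\subset\Gamma\times[0,1]$, let $G_t$ be its section at $t$, and let $|G|=\int_0^1\mu(G_t)\,dt$.

We first record the masses of all these boxes in one function. Submodular functions of three scales are used in a similar way for points and lines in \cite{CPZ}.

\begin{lemma}\label{l:h}
Suppose that the union of the graphs has Hausdorff dimension less than $1+\alpha$. Then there are a sequence $\de\to0$, Borel sets $G=G(\de)$ with $|G|=\de^{o(1)}$, and a function $h$ on $[0,2]^3$ such that, for each $a$ and $C\ge1$,
\begin{equation}\label{e:h}
\mu(CR_a(\gamma,t))=\de^{h(a)+o(1)}\quad\text{uniformly for }(\gamma,t)\in G.
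\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] $h(0,0,0)=0$, and $h$ is non-decreasing and $m$-Lipschitz in each variable.
\item[(ii)] $h$ is submodular: an increment of $h$ in one variable is a non-increasing function of the other two.
\item[(iii)] $h(w,w,w)\ge\tau w$ for all $w$, and $h(1,0,0)\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pigeonholing in an efficient dyadic cover gives arbitrarily small $\de=2^{-j}$ and at most $\de^{-1-\alpha}$ cubes of side $\de$ with the following property: the pairs $(\gamma,t)$ for which $(t,J_\gamma(t))$ lies in one of these cubes form a set $G$ with $|G|\ge j^{-2}$.

The part of $G$ where $\mu(R_{(1,0,0)}(\gamma,t))<\kappa\de^\alpha$ has measure at most $\kappa$, because each cube contributes at most $\kappa\de^{1+\alpha}$. Discard this part, with $\kappa=|G|/2$. Discard also the set where $\mu(R_{(2,2,2)}(\gamma,t))<\de^{6m+1}$, which has measure $O(\de)$.

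Now all the numbers $\log_\de\mu(R_a(\gamma,t))$ lie in $[0,6m+1]$. Take a finite dyadic grid of points $a$. Classify the pairs $(\gamma,t)$ by these numbers, rounded to the mesh of the grid, and replace $G$ by the largest class. If the mesh tends to zero slowly enough, we still have $|G|=\de^{o(1)}$. Along a subsequence we obtain \eqref{e:h} for $C=1$ and all $a$ with dyadic rational coordinates.

To prove (i) and (ii), we express $h$ as a limit of entropies. For fixed $t$, partition $\Gamma$ into \emph{$a$-cells} according to the dyadic cubes of side in $(\de^{a_i}/2,\de^{a_i}]$ that contain $J^{(i)}_\gamma(t)$, $i=0,1,2$. The cell $Q_a(\gamma,t)$ of $\gamma$ lies in $R_a(\gamma,t)$, which in turn lies in $O(1)$ neighboring cells. Summing over the cells, we find that for all $\kappa>0$,
\begin{equation}\label{e:typ}
\big|\{(\gamma,t)\in G:\mu(G_t\cap Q_a(\gamma,t))<\kappa\,\mu(R_a(\gamma,t))\}\big|\lesssim\kappa .
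\end{equation}
Choose $(\gamma,t)\in G$ at random, according to the normalized product measure. The Shannon entropy of $Q_a$ conditioned on $t$ is
\[
H(Q_a\mid t)=\mathbb E\log\frac1{\mu(R_a)}+\mathbb E\log\frac{\mu(R_a)}{\mu(G_t\cap Q_a)}-\mathbb E\log\frac1{\mu(G_t)}.
\]
The last two expectations are non-negative and $O(1+\log(1/|G|))$, by \eqref{e:typ} and by Jensen's inequality, respectively. Hence $H(Q_a\mid t)/\log(1/\de)\to h(a)$.

It follows that an increment of $h$ in one variable is a limit of normalized conditional entropies. These are bounded by the logarithm of the number of subcubes, and they decrease under further conditioning. This gives (i) and (ii) at dyadic rationals. Extend $h$ by continuity. Since the boxes are monotone in $a$, \eqref{e:h} follows for all $a$ and $C$. Finally, (iii) follows from \eqref{e:jet}, the Frostman condition and the first discarding step.
\end{proof}

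The next lemma says that if one derivative branches at a rate greater than $q$, then the preceding derivative branches at a rate of at least $q+1$. Write $\Delta(a)=a_0-2a_1+a_2$, and let $e_0,e_1,e_2$ be the coordinate vectors.

\begin{lemma}\label{l:round}
Let $1\ge a_0\ge a_1\ge a_2\ge0$ and $\eta>0$. Suppose that either $i=0$ and $\Delta(a)\ge2\eta$, or $i=1$ and $\Delta(a)\le-2\eta$. If the upper right derivative of $h$ at $a$ in the direction $e_{i+1}$ exceeds $q$, then
\[
h(a)-h(a-\eta e_i)\ge(q+1)\eta .
\]
\end{lemma}

\begin{proof}
There are arbitrarily small $\eta'\in(0,\eta)$ with
\begin{equation}\label{e:rate}
h(a+\eta'e_{i+1})>h(a)+q\eta'.
\end{equation}
Fix one. Put $b=a-\eta e_i$ and $c=b_i-b_{i+1}$. The hypotheses give
\[
b_0\ge b_1\ge b_2=a_2,\qquad c=\max(b_0-b_1,\,b_1-b_2)>0.
\]
Suppose that a difference $D$ satisfies $|D^{(j)}(t)|\lesssim\de^{b_j}$, $j=0,1,2$, at one point of an interval of length at most $\de^c$. Then by \eqref{e:jet} and the mean value theorem it does so on the whole interval.

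\emph{Localization.} By \eqref{e:typ}, there is $G'\subset G$ with $|G'|\ge|G|/2$ on which
\begin{equation}\label{e:rich}
\mu(G_t\cap R_a(\gamma,t))=\de^{h(a)+o(1)}.
\end{equation}
Divide $[0,1]$ into intervals $I$ of length between $\de^c/2$ and $\de^c$. For each $I$, and each $b$-cell $Q$ at the left endpoint $t_0$ of $I$, pick $\gamma_0\in Q$ and put $Q^*=CR_b(\gamma_0,t_0)$. For suitable constants $C,C'$ we have
\[
R_b(\gamma,t)\subset Q^*\subset C'R_b(\gamma,t)\qquad\text{for all }(\gamma,t)\in Q\times I.
\]
For each $I$ the sets $Q^*$ have bounded overlap. We can therefore fix $Q$ and $I$ with
\begin{equation}\label{e:dense}
|G'\cap(Q\times I)|\ge\de^{o(1)}\mu(Q^*)\,|I|>0.
\end{equation}
In particular, $\mu(Q^*)=\de^{h(b)+o(1)}$.

\emph{Rescaling.} Write $t=t_0+\de^{a_i-a_{i+1}}\omega$ for $t\in I$, so that $\omega$ runs over an interval of length comparable to $\de^{-\eta}$. For $\gamma\in Q^*$ set
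\[
z_\gamma(\omega)=\de^{-a_i}(J_\gamma-J_{\gamma_0})^{(i)}(t).
\]
Then $|z_\gamma'|\lesssim1$, and \eqref{e:jet} gives $|z_\gamma''|\lesssim\de^{a_i-2a_{i+1}+a_2}\le\de^{2\eta}$ in both cases. So the graph of $z_\gamma$ stays within $O(1)$ of its tangent line $\ell_\gamma$ at $\omega=0$, and its slope stays within $O(\de^\eta)$ of the slope of $\ell_\gamma$. Let $\nu$ be the image of $\mu|_{Q^*}$ under $\gamma\mapsto\ell_\gamma$. Let $W$ be the function in Theorem \ref{t:MK}, with $p=q+2$ and a large constant radius.

\emph{Transversality.} Fix $(\gamma,t)\in G'\cap(Q\times I)$, and let $K=G_t\cap R_a(\gamma,t)\subset Q^*$. All lines $\ell_{\gamma'}$ with $\gamma'\in K$ pass within $O(1)$ of $(\omega,z_\gamma(\omega))$.

Consider the members of $K$ whose lines have slope in a given ball of radius $\de^{\eta'}$. If $\gamma'$ is one of them, then they all lie in $CR_{a+\eta'e_{i+1}}(\gamma',t)$. Hence their mass is at most $\de^{h(a+\eta'e_{i+1})+o(1)}$. The slopes within $\de^{\eta'}$ of an affine subspace of dimension at most $q$ are covered by $O(\de^{-q\eta'})$ such balls. By \eqref{e:rate} and \eqref{e:rich}, they account for a proportion $o(1)$ of $\mu(K)$.

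Thus, for at least half of the $(q+2)$-tuples from $K$, each slope is at distance at least $\de^{\eta'}$ from the affine span of the earlier ones. The wedge product of the directions of such a tuple has size $\gtrsim\de^{(q+1)\eta'}$. Consequently,
\begin{equation}\label{e:W}
W(\omega,z)\ge\de^{(q+2)h(a)+(q+1)\eta'+o(1)}\qquad\text{if }|z-z_\gamma(\omega)|\le1.
\end{equation}

\emph{Counting.} For fixed $t$, the $\gamma\in G'_t\cap Q$ for which $z_\gamma(\omega)$ lies in a given unit ball have mass at most $\de^{h(a)+o(1)}$, by \eqref{e:h}. So the lower bound in \eqref{e:W} holds for a set of $z$ of volume at least $\de^{-h(a)+o(1)}\mu(G'_t\cap Q)$. By \eqref{e:dense}, it holds for a set of $(\omega,z)$ of volume at least $\de^{-\eta-h(a)+h(b)+o(1)}$. Comparing exponents in Theorem \ref{t:MK}, we get
\[
-\eta-h(a)+h(b)+\frac{q+2}{q+1}h(a)+\eta'\ge\frac{q+2}{q+1}h(b).
\]
That is, $h(a)-h(b)\ge(q+1)(\eta-\eta')$. Now let $\eta'\to0$.
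\end{proof}

The two cases of Lemma \ref{l:round} apply on opposite sides of the plane $\Delta=0$. Submodularity allows us to combine them near most points of this plane. Put $F(w)=h(w,0,0)$.

\begin{lemma}\label{l:path}
If $0<w<1$, and $F'(w)$ exists and is less than $q+1$, then
\[
h(w,w,w)\le F(w)+2qw.
\]
\end{lemma}

\begin{proof}
We claim first that
\begin{equation}\label{e:first}
h(w,u',v)-h(w,u,v)\le q(u'-u)\qquad\text{if }0\le v\le u\le u'\le\tfrac{w+v}2.
\end{equation}
Otherwise the upper right derivative in the direction $e_1$ exceeds $q$ at some point $a=(w,u'',v)$ with $u''\ge v$ and $\Delta(a)>0$. Submodularity and Lemma \ref{l:round} then give
\[
F(w)-F(w-\eta)\ge h(a)-h(a-\eta e_0)\ge(q+1)\eta
\]
for all small $\eta$, a contradiction.

Let $L$ be a large integer. Put $\eta=w/(2L)$, $u_j=(L+j)\eta$ and $v_j=2j\eta$ for $0\le j\le L$, so that $u_j=(w+v_j)/2$. Keeping the first variable equal to $w$, we go from $(u_0,v_0)=(w/2,0)$ to $(u_L,v_L)=(w,w)$ by the steps
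\[
(u_j,v_j)\longrightarrow(u_j,v_{j+1})\longrightarrow(u_{j+1},v_{j+1}).
\]
Let $1\le j\le L-4$. The second step increases $h$ by at most $q\eta$, by \eqref{e:first}. Call $j$ \emph{exceptional} if the first step increases $h$ by more than $2q\eta$. We show that there are at most $8m$ exceptional indices.

Put $w'=w-4\eta$ and $g(u,v)=h(w,u,v)-h(w',u,v)$. This function takes values in $[0,4m\eta]$ and is non-increasing in both variables. If $j$ is exceptional, then by submodularity
\[
h(w',u_j,v_{j+1})-h(w',u_j,v_j)>2q\eta.
\]
So the upper right derivative in the direction $e_2$ exceeds $q$ at some point $(w',u_j,v)$ with $v_j\le v<v_{j+1}$. Here $w'\ge u_j\ge u_{j-1}\ge v$ and $\Delta(w',u_j,v)\le-2\eta$. Lemma \ref{l:round} and \eqref{e:first} give, respectively,
\begin{align*}
h(w',u_j,v)-h(w',u_{j-1},v)&\ge(q+1)\eta,\\
h(w,u_j,v)-h(w,u_{j-1},v)&\le q\eta .
\end{align*}
Hence
\[
g(u_{j-1},v_{j-1})-g(u_{j+1},v_{j+1})\ge g(u_{j-1},v)-g(u_j,v)\ge\eta.
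\]
This can happen for at most $4m$ indices of each parity.

The exceptional indices, together with the four omitted ones, contribute $O(\eta)$ to the increase of $h$. Letting $L\to\infty$, we get $h(w,w,w)\le h(w,w/2,0)+3qw/2$. Finally, $h(w,w/2,0)\le F(w)+qw/2$ by \eqref{e:first}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:circles}]
Let $\alpha$ and $h$ be as in Lemma \ref{l:h}. By Lemma \ref{l:path} and the inequality $h(w,w,w)\ge(3q+\beta)w$, almost every $w\in(0,1)$ satisfies
\[
F'(w)\ge q+1\qquad\text{or}\qquad F(w)\ge(q+\beta)w.
\]
Let $w_0$ be the largest point of $[0,1]$ at which the second inequality holds. Since $F$ is Lipschitz,
\[
\alpha\ge F(1)\ge(q+\beta)w_0+(q+1)(1-w_0)\ge q+\beta .\qedhere
\]
\end{proof}

\section{Box and packing dimension estimates}\label{s:box}

For these dimensions, most of each sphere can be covered at a single scale, and it is enough to count antipodal pairs.

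\begin{lemma}\label{l:pairs}
Let $E\subset\R^n$ be compact and let $L\ge1$. Suppose that each $x\in S$ is the center of a $k$-sphere with radius in $[1/L,L]$, at least $3/4$ of whose surface measure lies in $E$. Then $N(E,\de)^2\gtrsim\de^{-k}N(S,\de)$.
\end{lemma}

\begin{proof}
Choose one point $x\in S$ in each grid cube that meets $S$. For at least half of the points $y$ of its sphere, both $y$ and $2x-y$ lie in $E$. The cubes containing $y$ and $2x-y$ therefore form $\gtrsim\de^{-k}$ different ordered pairs of cubes meeting $E$. Such a pair determines $x$ up to $O(\de)$, so it arises from $O(1)$ of the chosen points.
\end{proof}

\begin{proof}[Proof of the remaining lower bounds in Theorems \ref{t:main} and \ref{t:centers}]
Let $\alpha>\pdim B$. Taking closures and finite unions, we can cover $B$ by an increasing sequence of compact sets $E_L$ with $\ubdim E_L\le\alpha$. Let $S_L$ be the set of those $x\in S$ that satisfy the hypothesis of Lemma \ref{l:pairs} for $E_L$ and $L$. These sets are bounded and cover $S$. By the lemma, every nonempty $S_L$ has $\ubdim S_L\le2\alpha-k$. Hence $\pdim S+k\le2\pdim B$.

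If $B$ is bounded, take $E_L=\overline B$ instead. Then every nonempty $S_L$ satisfies
\[
2\lbdim B\ge k+\lbdim S_L\ge k+\hdim S_L.
\]
Thus $\ubdim B\ge\lbdim B\ge(\hdim S+k)/2$.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Admissible pairs}

Our example is a vector bundle over $S^{k+1}$ with many sections that are themselves round spheres. It is built from a symmetric Clifford system, the structure that underlies the isoparametric hypersurfaces of \cite{FKM}.

Let $n=k+2+2r$, where $r$ is a multiple of $r_k$, and take $A_0,\dots,A_k$ as in \eqref{e:HR}. For $\theta=(\theta_0,\dots,\theta_{k+1})\in\R^{k+2}$ put
\[
A(\theta)=\sum_{i=0}^k\theta_iA_i,\qquad
P(\theta)=\begin{pmatrix}\theta_{k+1}I&A(\theta)^T\\A(\theta)&-\theta_{k+1}I\end{pmatrix}.
\]
The matrix $P(\theta)$ is symmetric, has trace zero and depends linearly on $\theta$. By \eqref{e:HR}, $P(\theta)^2=|\theta|^2I$. In particular
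\begin{equation}\label{e:norm}
|P(\theta)\zeta|=|\theta|\,|\zeta|\qquad(\zeta\in\R^{2r}).
\end{equation}
For $(n,k)=(7,1)$ one can equally take $P(\theta)$ to be the linear combination of the three Pauli matrices with coefficients $\theta_i$, acting on $\C^2=\R^4$. Define
\[
X=\{(\theta,\xi)\in\R^{k+2}\times\R^{2r}:\ |\theta|=1,\ P(\theta)\xi=\xi\}.
\]
If $r=0$, this is just $S^{k+1}$.

\begin{lemma}\label{l:X}
The set $X$ is closed in $\R^n$ and is a smooth submanifold of dimension $(n+k)/2$. It contains a $k$-sphere centered at every point $(p,z)\in\R^{k+2}\times\R^{2r}$ with $|p|<1$. If the centers range over a compact subset of this region, the spheres can be chosen inside a bounded set.
\end{lemma}

\begin{proof}
For $|\theta|=1$, the matrix $\frac12(I+P(\theta))$ is the orthogonal projection onto the fixed space of $P(\theta)$. It has trace $r$, and hence rank $r$. So $X$ is a smooth vector bundle of rank $r$ over $S^{k+1}$, and its dimension is $k+1+r=(n+k)/2$.

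For $\zeta\in\R^{2r}$ consider the affine map
\[
\Phi_\zeta\colon\R^{k+2}\to\R^n,\qquad\Phi_\zeta(\theta)=(\theta,\ \zeta+P(\theta)\zeta).
\]
It sends $S^{k+1}$ into $X$. By \eqref{e:norm},
\[
|\Phi_\zeta(\theta)-\Phi_\zeta(\theta')|^2=(1+|\zeta|^2)\,|\theta-\theta'|^2.
\]
So $\Phi_\zeta$ is a similarity onto its image, and it sends spheres to spheres and centers to centers.

Given $(p,z)$ with $|p|<1$, the matrix $I+P(p)$ is invertible by \eqref{e:norm}. Take $\zeta=(I+P(p))^{-1}z$, so that $\Phi_\zeta(p)=(p,z)$. As noted in the introduction, $S^{k+1}$ contains a $k$-sphere centered at $p$. Its image under $\Phi_\zeta$ is a $k$-sphere in $X$ centered at $(p,z)$. The last assertion follows from $|\zeta|\le|z|/(1-|p|)$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorems \ref{t:main} and \ref{t:centers}]
The dilates $jX$, $j=1,2,\dots$, are disjoint and form a locally finite family. Their union is the required submanifold with centers everywhere.

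For the compact example, fix $j>\sqrt{k+2}$ and intersect $jX$ with a large closed ball. By Lemma \ref{l:X}, this set contains a $k$-sphere centered at each point of $[0,1]^n$. It is a compact subset of $jX$ with nonempty relative interior, so all four of its dimensions equal $(n+k)/2$.

For Theorem \ref{t:centers}, use the compact example in $\R^s\subset\R^n$, with $S=[0,1]^s$.
\end{proof}

\subsection{Other dimensions}

\begin{proof}[Proof of Theorem \ref{t:alln}]
Write $n=n_0+e$, where $(n_0,k)$ is admissible and $0\le e<2r_k$. Let $B_0\subset\R^{n_0}$ be the compact example above. Then $B_0\times[0,1]^e$ contains a $k$-sphere centered at each point of $[0,1]^n$, and its dimension is
\[
\frac{n_0+k}2+e=\frac{n+k}2+\frac e2.
\]
This proves the general bound. It also covers $k=1$ and $n\equiv1\pmod4$, where $e=2$.

Now let $k=1$ and $n=2N$. Identify $\R^n$ with $\C^N$, and put
\[
Y=\{e^{i\varphi}w:\ 0\le\varphi\le2\pi,\ w\in\R^N,\ |w|\le2\sqrt n\}.
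\]
As a Lipschitz image of a compact subset of $\R^{N+1}$, this set is compact and satisfies $\ubdim Y\le N+1$. For nonzero $x\in[0,1]^n$, the points
\[
x+e^{it}\overline x=e^{it/2}\cdot2\operatorname{Re}(e^{-it/2}x),\qquad0\le t\le2\pi,
\]
form a circle centered at $x$, and they lie in $Y$. Any nonzero $w$ gives a circle in $Y$ centered at $0$.
\end{proof}

\section{Concluding remarks and open questions}\label{s:open}

The first case that we cannot decide is that of circles in $\R^5$, where the minimal dimension lies between $3$ and $4$. For circles and even $n$ we expect the answer to be $n/2+1$, which Theorem \ref{t:low} confirms for $n=4$. More generally, can the bound in Theorem \ref{t:main} be rounded up to an integer? A similar dependence on parity is known for Kakeya sets of curves \cite{Wi,BG}.

We do not know whether admissibility is necessary for the value $(n+k)/2$ to be attained. A related divisibility condition does hold for smooth projective varieties with quadratic entry locus \cite{Ru}. Since $r_k$ grows exponentially, the gap between our bounds is large when $k$ is much larger than $\log n$ and $n-k$ is also large.

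For general sets of centers, the best lower bound as a function of $\dim S$ remains to be found between the admissible values. Finally, it would be interesting to know whether the Hausdorff dimension bound in Theorem \ref{t:main} can be proved for all $n$ without Theorem \ref{t:nik}.

\begin{thebibliography}{99}

\bibitem{BFK} J. Bell, E. Fleissner-Kates and T. Keleti, Typical Kakeya-type sets and their typical code sets, arXiv:2610.37419.

\bibitem{Bo86} J. Bourgain, Averages in the plane over convex curves and maximal operators, \emph{J. Analyse Math.} 47 (1986).

\bibitem{Bo91} J. Bourgain, Besicovitch type maximal operators and applications to Fourier analysis, \emph{Geom. Funct. Anal.} 1 (1991).

\bibitem{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem{CV} A. Carbery and S. I. Valdimarsson, The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem, \emph{J. Funct. Anal.} 264 (2013).

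\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, Small unions of affine subspaces and skeletons via Baire category, \emph{Adv. Math.} 328 (2018).

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, Lower bounds for incidences, \emph{Invent. Math.} 240 (2025).

\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, \emph{Math. Z.} 177 (1981).

\bibitem{Gu} L. Guth, The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture, \emph{Acta Math.} 205 (2010).

\bibitem{Ke16} T. Keleti, Are lines much bigger than line segments?, \emph{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem{Ke17} T. Keleti, Small union with large set of centers, arXiv:1701.02762.

\bibitem{Li} L. Li, On unions of geodesics and projections of invariant sets, arXiv:2601.09202.

\bibitem{MWW} M. Makhul, A. Warren and A. Winterhof, The spherical Kakeya problem in finite fields, arXiv:2004.00904.

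\bibitem{Mar} J. M. Marstrand, Packing circles in the plane, \emph{Proc. London Math. Soc.} 55 (1987).

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mi} T. Mitsis, On a problem related to sphere and circle packing, \emph{J. London Math. Soc.} 60 (1999).

\bibitem{OA} OpenAI, manuscript on Sogge's local smoothing conjecture for the Euclidean wave equation, 2026, as cited in \cite{BFK}.

\bibitem{Ru} F. Russo, Varieties with quadratic entry locus, I, \emph{Math. Ann.} 344 (2009).

\bibitem{Sh} D. B. Shapiro, \emph{Compositions of quadratic forms}, de Gruyter, 2000.

\bibitem{St} E. M. Stein, Maximal functions: spherical means, \emph{Proc. Nat. Acad. Sci. U.S.A.} 73 (1976).

\bibitem{Tao} T. Tao, The Bochner--Riesz conjecture implies the restriction conjecture, \emph{Duke Math. J.} 96 (1999).

\bibitem{Wi} L. Wisewell, Kakeya sets of curves, \emph{Geom. Funct. Anal.} 15 (2005).

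\bibitem{Wo} T. Wolff, A Kakeya-type problem for circles, \emph{Amer. J. Math.} 119 (1997).

\bibitem{Za} J. Zahl, Unions of lines in $\R^n$, \emph{Mathematika} 69 (2023).

\end{thebibliography}

\end{document}
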